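\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern,booktabs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathsf{d}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Growth of mono-type clusters in\\ spatially inhomogeneous populations with seed-banks}
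\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatial Moran model with seed-banks of den Hollander and Nandan, in which the sizes of the active and the dormant population vary from colony to colony. We answer their question of how fast mono-type clusters grow, for symmetric migration with finite variance.

On $\Z^2$ cluster formation is \emph{universal}. For almost every realisation of \emph{any} translation-invariant field of population sizes, the type frequencies in large balls behave like a Fisher--Wright diffusion, run with a clock that is determined by two ancestral lineages. No moment, ellipticity or mixing condition is needed. For bounded seed-bank strengths and non-clumping active populations, the clock is the one found by Cox and Griffeath for the voter model. For i.i.d.\ strengths $w_i$ with an \emph{arbitrary} law in the clustering regime, the clock at radius $r\leq\sqrt t$ and time $t$ is $\log[H(t)/H(r^2)]$, where $H(t)=\int_1^t\d s/(s(1+\E[w_0\wedge s]))$, and the local heterozygosity is asymptotic to an explicit multiple of $1/H(t)$. For Pareto strengths of index $1$, for instance, the cluster radius is $\exp((\log t)^U)$ with $U\in(0,1)$ random. On $\Z$ we find the order of the cluster size. It is $t^{\alpha/(1+\alpha)}$ for tail index $\alpha\in(\frac12,1)$, and this formula breaks down at $\alpha=\frac12$.

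\medskip\noindent
\emph{Keywords:} Moran model, seed-bank, random environment, duality, diffusive clustering, Fisher--Wright diffusion.

\medskip\noindent
\emph{MSC 2020:} Primary 60K35; Secondary 60K37, 92D25.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and targets}

A seed-bank keeps part of a population out of reproduction for a while, and so delays the loss of genetic diversity (see \cite{BCKW} for a single colony and \cite{GHO1} for homogeneous spatial systems). Den Hollander and Nandan \cite{HN01} introduced a model in which each site $i\in\Z^d$ carries $N_i$ active and $M_i$ dormant individuals. In \cite{HN02} they showed that the system \emph{clusters}, i.e., becomes locally mono-type, when migration is symmetric and recurrent, the strengths $M_i/N_i$ are bounded, and the $N_i$ satisfy a non-clumping condition. Nandan \cite{Nan} then found the domains of attraction of the mono-type equilibria, and the fixation probability in uniformly elliptic ergodic environments. The rate at which the clusters grow was left open. It is problem (C) in \cite{HN02} and part of problem (3) in \cite{Nan}.

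For the voter model the answer is classical. On $\Z$ the clusters have size of order $\sqrt t$ \cite{Arr79}. On $\Z^2$, Cox and Griffeath \cite{CG} discovered \emph{diffusive clustering}: the type frequency in a box of side $t^{x/2}$ converges to a Fisher--Wright diffusion at time $\log(1/x)$. Related results hold for hierarchically interacting diffusions \cite{FG} and for the homogeneous stepping stone model \cite{ZCD}. Cluster growth with a seed-bank \cite{GHO3}, or in a random environment \cite{GHK}, has been analysed on the hierarchical group in the mean-field limit. Forien \cite{For} obtained a scaling limit for a stepping stone model in a random environment on $\Z$.

Three features make the present model harder. Its ancestral lineages repel each other. A single lineage is a trap model, which need not have a scaling limit. Finally, when the strengths have infinite mean, a lineage is dormant almost all of the time, so that two lineages can meet very often without coalescing.

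We prove the following.
\begin{itemize}
\item[(1)] On $\Z^2$, clustering is diffusive in almost every realisation of every translation-invariant environment, and in every environment whose strengths grow subpolynomially (Theorem~\ref{T.univ}).
\item[(2)] In the setting of \cite{HN02} the Cox--Griffeath law holds unchanged, however irregular the sizes are (Theorem~\ref{T.bdd}).
\item[(3)] For i.i.d.\ strengths on $\Z^2$ we find the growth law in the entire clustering regime, with no regularity assumption on the tail. Infinite-mean seed-banks produce a continuum of new growth laws (Theorem~\ref{T.iid} and Corollary~\ref{C.growth}).
\item[(4)] On $\Z$ the clusters are as large as the range of a lineage when the tail index exceeds $\frac12$, and polynomially smaller when it equals $\frac12$ (Theorem~\ref{T.one}).
\end{itemize}

The proofs never use more than two lineages. Like Chen, Choi and Cox \cite{CCC} for finite voter models, we reach the Fisher--Wright diffusion through a martingale. We control its increments with a correlation inequality of the type known for exclusion \cite[Chapter VIII]{Lig} and for coalescing walks \cite{Arr81}. We show that a lineage forgets its past faster than it coalesces, which replaces homogenisation. The clock is computed from versions of the Dirichlet and Thomson principles \cite{LP} that are averaged over the environment.

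\subsection{Outline}

Section~\ref{s.main} defines the model and states the theorems. Section~\ref{s.dual} gives a general criterion for a Fisher--Wright limit. In Section~\ref{s.univ} we verify this criterion on $\Z^2$ and treat bounded strengths. Section~\ref{s.var} treats i.i.d.\ strengths. Section~\ref{s.disc} discusses what remains open.

\section{Main theorems}
\label{s.main}

We define the system in Section~\ref{ss.def}. Sections~\ref{ss.two} and \ref{ss.one} contain the results for $d=2$ and $d=1$.

\subsection{Quick definition of the system}
\label{ss.def}

An \emph{environment} is a family $(N_i,M_i)_{i\in\Z^d}$ of integers $N_i,M_i\geq2$. We call $w_i:=M_i/N_i$ the \emph{strength} of the seed-bank at $i$. We fix an exchange rate $\lambda>0$ and a migration kernel $a(\cdot\,,\cdot)$. The following assumption is always in force.

\begin{assumption}{\bf [Migration]}
The kernel is symmetric, irreducible and translation invariant, with $0<a(0,0)<\infty$ and $\sum_j|j|^2a(0,j)<\infty$.
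\end{assumption}

For $d=2$ we put $\sigma^2:=(\det\sum_ja(0,j)jj^{\mathsf T})^{1/2}$.

Colony $i$ consists of $N_i$ active and $M_i$ dormant \emph{slots}, and $\U$ is the set of all slots. At time $t$, slot $u$ holds an individual of type $\eta_t(u)\in\{0,1\}$. Independent Poisson processes trigger two kinds of events.
\begin{itemize}
\item \textbf{(Resampling)} For active slots $u$ at $i$ and $u'$ at $j$, slot $u$ copies the type of $u'$ at rate $a(i,j)/N_j$.
\item \textbf{(Exchange)} Each pair of an active and a dormant slot at $i$ swaps its contents at rate $\lambda/M_i$.
\end{itemize}
Following the content of $u$ backwards in time gives its \emph{lineage} $(X^u_s)_{s\geq0}$, a Markov chain on $\U$. The \emph{class} of a slot at $i$ is $(i,1)$ if it is active and $(i,0)$ if it is dormant. The class of a lineage is a Markov chain on $G:=\Z^d\times\{0,1\}$, which jumps from $x$ to $x'$ at rate $c(x,x')/\mu(x)$. Here $c$ is symmetric, and
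\begin{equation}
\label{e.cmu}
\begin{aligned}
&\mu(i,1)=1,\qquad \mu(i,0)=w_i,\\
&c((i,1),(j,1))=a(i,j)\quad(i\neq j),\qquad c((i,1),(i,0))=\lambda,
\end{aligned}
\end{equation}
with $c=0$ on all other pairs. The jump rate out of active slots is bounded, so lineages do not explode. Hence $(\eta_t)_{t\geq0}$ is well defined in every environment. The type counts per class solve the martingale problem of \cite{HN01}, so they form the process of \cite{HN01,HN02} under the growth conditions imposed there.

Two lineages coalesce when they occupy the same slot. In line with \cite[Theorem 3.17]{HN01}, we say that the system \emph{clusters} if any two lineages coalesce a.s. Unless stated otherwise, the initial types are i.i.d.\ with mean $\theta\in(0,1)$. We write $P,E$ for the dynamics in a fixed environment, and $\P,\E$ for the law of a random environment.

Let $\nu_r$ be the law of a uniform active slot in a uniformly chosen colony $i$ with $|i|\leq r$. The \emph{block average} is
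\begin{equation}
B_t(r):=\sum_{u\in\U}\nu_r(u)\,\eta_t(u).
\end{equation}
Let $q_t(r)$ be the probability that the lineages of two independent samples from $\nu_r$ have coalesced by time $t$. Then $\Var B_t(r)=\theta(1-\theta)q_t(r)$. Thus $q_t(r)\to1$ means that the ball becomes mono-type up to a vanishing fraction, while $q_t(r)\to0$ means that $B_t(r)\to\theta$. We define the \emph{clock}
\begin{equation}
\Lambda_t(r):=-\log(1-q_t(r)).
\end{equation}
Finally, $(Y_s)_{s\geq0}$ is the Fisher--Wright diffusion, with generator $\frac12y(1-y)\partial_y^2$ and $Y_0=\theta$.

\subsection{Cluster growth in two dimensions}
\label{ss.two}

Let $A(s)$ be the time that a lineage spends in active slots during $[0,s]$, and let $T(n):=\inf\{s\colon A(s)\geq n\}$ for real $n\geq0$.

\begin{definition}{\bf [Regular environment]}
An environment is \emph{regular} if there is a continuous non-decreasing function $\vartheta$ such that, for a lineage started from $\nu_0$ and every $\delta\in(0,1)$,
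\begin{equation}
\label{e.reg}
\lim_{n\to\infty}P\Big(T(n^{1-\delta})\leq\frac{\vartheta(n)}{\log^2n},\ \ T(n^{1+\delta})\geq\vartheta(n)\log^2n\Big)=1.
\end{equation}
\end{definition}

There is no restriction on how fast $\vartheta$ grows.

\begin{theorem}{\bf [Universality of diffusive clustering]}
\label{T.univ}
Let $d=2$.
\begin{itemize}
\item[\rm(a)] Almost every realisation of a translation-invariant random environment is regular. So is every environment with $\max_{|i|\leq R}w_i\leq R^{o(1)}$.
\item[\rm(b)] In a regular environment, for all radii $r_1(t),\dots,r_k(t)\to\infty$ and all continuous $F\colon[0,1]^k\to\mathbb R$,
\begin{equation}
\lim_{t\to\infty}\Big(EF\big(B_t(r_1),\dots,B_t(r_k)\big)-EF\big(Y_{\Lambda_t(r_1)},\dots,Y_{\Lambda_t(r_k)}\big)\Big)=0.
\end{equation}
\end{itemize}
\end{theorem}

The environment therefore enters only through the clock. We first compute the clock under the conditions of \cite{HN02}, namely
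\begin{equation}
\label{e.HN}
\sup_iw_i<\infty,\qquad\inf_i\sum_{|j-i|\leq R}\frac1{N_j}>0\quad\text{for some }R<\infty.
\end{equation}

\begin{theorem}{\bf [Bounded seed-banks]}
\label{T.bdd}
Let $d=2$ and assume \eqref{e.HN}. As $r,t\to\infty$,
\begin{equation}
q_t(r)=\Big(1-\frac{\log r^2}{\log t}\Big)_++o(1).
\end{equation}
Hence $(B_t(t^{x/2}))_{x\in(0,1]}$ converges to $(Y_{\log(1/x)})_{x\in(0,1]}$ in finite-dimensional distributions.
\end{theorem}

Unbounded seed-banks can change the clock.

\begin{assumption}{\bf [Independent strengths]}
\label{A.iid}
The environment is random and translation invariant, and $(w_i)_{i\in\Z^d}$ are independent.
\end{assumption}

Nothing further is required of the $N_i$. Put
\begin{equation}
\ell(s):=1+\E[w_0\wedge s],\qquad H(t):=\int_1^t\frac{\d s}{s\,\ell(s)}.
\end{equation}
With $x_i(t)$ the frequency of type $1$ in the active population at $i$, define the \emph{local heterozygosity}
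\begin{equation}
D(t):=\E\sum_j\frac{a(0,j)}{N_0}\,E\big[x_0(t)(1-x_j(t))+x_j(t)(1-x_0(t))\big].
\end{equation}

\begin{theorem}{\bf [Seed-banks with arbitrary tails]}
\label{T.iid}
Let $d=2$ and suppose that Assumption~{\rm\ref{A.iid}} holds. If $H(\infty)<\infty$, then $\P$-a.s.\ the system does not cluster. If $H(\infty)=\infty$, then $\P$-a.s.\ it clusters, and as $r,t\to\infty$,
\begin{equation}
\label{e.clock}
1-q_t(r)-\frac{H(r^2\wedge t)}{H(t)}\to0\quad\text{in $\P$-probability},\qquad
D(t)\sim\frac{4\pi\sigma^2\,\theta(1-\theta)}{H(t)}.
\end{equation}
\end{theorem}

Theorems~\ref{T.univ} and \ref{T.iid} immediately give the growth law. Let $\zeta$ be the time at which $Y$ hits $\{0,1\}$, and put $U:=\e^{-\zeta}$.

\begin{corollary}{\bf [Growth law]}
\label{C.growth}
In the setting of Theorem~{\rm\ref{T.iid}}, let $H(\infty)=\infty$, and let $r_t(x)$ satisfy $H(r_t(x)^2)\sim xH(t)$ for $x\in(0,1]$. Then, in $\P$-probability, the finite-dimensional distributions of $(B_t(r_t(x)))_{x\in(0,1]}$ converge to those of $(Y_{\log(1/x)})_{x\in(0,1]}$, and
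\begin{equation}
\lim_{\epsilon\downarrow0}\lim_{t\to\infty}P\big(B_t(r_t(x))\notin(\epsilon,1-\epsilon)\big)=P(U\geq x).
\end{equation}
\end{corollary}

In this sense the cluster at the origin has radius $r_t(U)$. Some examples are:
\begin{center}
\begin{tabular}{lll}
\toprule
law of the strengths & order of $H(t)$ & radius\\
\midrule
$\E[w_0]<\infty$ & $\log t$ & $t^{U/2}$\\
$\P(w_0>s)\sim Cs^{-1}(\log s)^{-\beta}$, $0<\beta<1$ & $(\log t)^{\beta}$ & $t^{U^{1/\beta}/2}$\\
$\P(w_0>s)\sim Cs^{-1}$ & $\log\log t$ & $\exp((\log t)^U)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Cluster growth in one dimension}
\label{ss.one}

Under Assumption~\ref{A.iid}, define $V(R)$ and $R(t)$ as the unique solutions of
\begin{equation}
V(R)=R\,\ell(V(R)),\qquad R(t)\,V(R(t))=t.
\end{equation}
If $\E[w_0]<\infty$, then $R(t)\asymp\sqrt t$. If $\P(w_0>s)\sim Cs^{-\alpha}$ with $\alpha<1$, then $R(t)\asymp t^{\alpha/(1+\alpha)}$, which is the spatial scale of the one-dimensional trap model \cite{FIN}.

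\begin{theorem}{\bf [Cluster size on the line]}
\label{T.one}
Let $d=1$ and $r,t\to\infty$.
\begin{itemize}
\item[\rm(a)] Under \eqref{e.HN}, $q_t(r)\to1$ if $r/\sqrt t\to0$, and $q_t(r)\to0$ if $r/\sqrt t\to\infty$.
\item[\rm(b)] Under Assumption~{\rm\ref{A.iid}}, let $\ell$ be regularly varying with index $1-\alpha$, where $\alpha\in(\frac12,1]$. Then $\E q_t(r)\to1$ if $r/R(t)\to0$, and $\E q_t(r)\to0$ if $r/R(t)\to\infty$.
\item[\rm(c)] Under Assumption~{\rm\ref{A.iid}}, let $s^{1/2}\P(w_0>s)$ have a limit in $(0,\infty)$, so that $R(t)\asymp t^{1/3}$. There is a $C<\infty$ such that, for all $x\in(0,1)$,
\begin{equation}
1-C\sqrt x\leq\liminf_{t\to\infty}\E q_t(t^{x/3})\leq\limsup_{t\to\infty}\E q_t(t^{x/3})\leq C\sqrt{1-x}.
\end{equation}
\end{itemize}
\end{theorem}

\section{Dual process: from two lineages to Fisher--Wright}
\label{s.dual}

In this section the dimension and the environment are arbitrary. Section~\ref{ss.corr} bounds the fluctuations of weighted averages, and Section~\ref{ss.crit} derives a criterion for a Fisher--Wright limit.

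We write $P_s$ for the semigroup of a lineage, and use a subscript $\eta$ for the system started from the configuration $\eta$. For a probability measure $\nu$ on $\U$ we put $\nu(f):=\sum_u\nu(u)f(u)$ and
\[
q(\nu;s):=\sum_{u,u'}\nu(u)\nu(u')\,P(X^u_s=X^{u'}_s).
\]
Constants $C$ may change from line to line.

\subsection{Correlation and concentration}
\label{ss.corr}

\begin{lemma}{\bf [Negative correlation]}
\label{L.neg}
For bounded $f\geq0$,
\begin{equation}
\label{e.neg}
E\big[f(X^u_s)f(X^{u'}_s);\,X^u_s\neq X^{u'}_s\big]\leq P_sf(u)\,P_sf(u').
\end{equation}
This has two consequences.
\begin{itemize}
\item[\rm(a)] $\Cov_\eta(\eta_s(u),\eta_s(u'))\leq P(X^u_s=X^{u'}_s)$ for every $\eta$.
\item[\rm(b)] Let $\rho$ be the joint law at time $s$ of two lineages started from $\nu\otimes\nu$, restricted to pairs of distinct slots. Then $\rho\leq2\,\nu P_s\otimes\nu P_s$.
\end{itemize}
\end{lemma}

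\begin{proof}
Let $g\geq0$ be bounded and $u\neq u'$. We compare the generator of the pair of lineages, applied to $g(u)g(u')\mathbf 1_{u\neq u'}$, with the generator of two independent lineages, applied to $g(u)g(u')$. Only events that involve both $u$ and $u'$ make a difference. A resampling event of this kind leads to the value $0$ in the first case and to a non-negative value in the second. An exchange between $u$ and $u'$ contributes $0$ in the first case, and its rate times $(g(u)-g(u'))^2$ in the second. So the first expression is at most the second.

Take $g=P_{s-r}f$. It follows that $P_{s-r}f(X^u_r)P_{s-r}f(X^{u'}_r)\mathbf 1\{X^u_r\neq X^{u'}_r\}$, $r\in[0,s]$, is a bounded local supermartingale. This proves \eqref{e.neg}.

For (a) take $f=\eta$. For (b) write $\pi=\nu P_s$, integrate \eqref{e.neg} against $\nu\otimes\nu$, and take $f=\mathbf 1_{u_1}/\pi(u_1)+\mathbf 1_{u_2}/\pi(u_2)$ for distinct $u_1,u_2$ in the support of $\pi$. As $\rho$ is symmetric, we get $2\rho(u_1,u_2)\leq4\pi(u_1)\pi(u_2)$.
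\end{proof}

\begin{lemma}{\bf [Concentration]}
\label{L.conc}
For all $\eta,\nu,s$, and a universal constant $C$,
\begin{equation}
\Var_\eta\nu(\eta_s)\leq q(\nu;s),\qquad E_\eta|\nu(\eta_s)-\nu P_s(\eta)|^3\leq Cq(\nu;s)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{L.neg}(a). Put $q=q(\nu;s)$ and consider the martingale $\cM_r=\nu P_{s-r}(\eta_r)$, $r\in[0,s]$. It is c\`adl\`ag because $r\mapsto\nu P_r$ is continuous in $\ell^1$. The first bound holds for every configuration, so the conditional variance of $\cM_s$ at any stopping time is at most $q$.

A Poisson event changes one slot, or two slots in opposite directions. So a jump of $\cM$ at time $r$ has size at most $\max_u\nu P_{s-r}(u)$. By Jensen's inequality,
\[
\nu P_{s-r}(u)^2\leq E\big[\nu(\{u'\colon X^{u'}_{s-r}=u\})^2\big]\leq q.
\]
Hence the BMO norm of $\cM-\cM_0$ is at most $\sqrt{2q}$. The John--Nirenberg inequality \cite[Chapter VI]{DM} bounds the $L^3$ norm of a martingale started at $0$ by a universal multiple of its BMO norm.
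\end{proof}

\subsection{A criterion for the Fisher--Wright limit}
\label{ss.crit}

For $0\leq s\leq t$ put
\[
\pi_s:=\nu_0P_s,\qquad W_s:=\pi_s(\eta_{t-s}),\qquad q(s,t):=q(\pi_s;t-s),
\]
and $\Lambda(s,t):=-\log(1-q(s,t))$. As $s$ decreases from $t$, $W_s$ is a martingale with mean $\theta$ and variance $\theta(1-\theta)q(s,t)$. So $s\mapsto q(s,t)$ is non-increasing. It is also continuous, because $\pi_s$ is continuous in $\ell^1$ and the coalescence time of distinct lineages has no atoms. Moreover,
\begin{equation}
\label{e.incr}
E(W_s-W_{s'})^2=\theta(1-\theta)\,|q(s,t)-q(s',t)|,\qquad
E(Y_\Lambda-Y_{\Lambda'})^2=\theta(1-\theta)\,|\e^{-\Lambda}-\e^{-\Lambda'}|.
\end{equation}

\begin{definition}{\bf [Good times]}
A time $t$ is \emph{$\epsilon$-good} if there is a $t'\leq t$ such that $q(t',t)\leq\epsilon$ and
\begin{equation}
\label{e.good}
\sum_u\pi_{t'}(u)\,|P_{t-t'}f(u)-\pi_t(f)|\leq\epsilon\qquad\text{for all }f\colon\U\to[0,1].
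\end{equation}
\end{definition}

In words, during $[t',t]$ lineages forget where they were, but are unlikely to coalesce.

\begin{lemma}{\bf [Variance at good times]}
\label{L.var}
Let $t$ be $\epsilon$-good. For all $s\leq t$ and all $\eta$, with $z=\pi_t(\eta)$,
\begin{equation}
\big|\Var_\eta W_s-q(s,t)\,z(1-z)\big|\leq7\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
If $s\geq t'$, then both terms lie in $[0,\epsilon]$ by Lemma~\ref{L.conc}. Let $s<t'$. Let $\rho$ be as in Lemma~\ref{L.neg}(b), for lineages started from $\pi_s\otimes\pi_s$ and run for time $t'-s$. It has mass $1-q(s,t')$, its marginals are at most $\pi_{t'}$, and $\rho\leq2\pi_{t'}\otimes\pi_{t'}$. Put $f=P_{t-t'}\eta$ and $K(u,u')=\Cov_\eta(\eta_{t-t'}(u),\eta_{t-t'}(u'))$. Tracing the two lineages back to time $t-t'$ gives
\[
E_\eta[W_s(1-W_s)]=\sum_{u,u'}\rho(u,u')\big[f(u)(1-f(u'))-K(u,u')\big].
\]
By \eqref{e.good}, replacing $f$ by $z$ costs at most $2\epsilon$. The integral of $K$ against $\pi_{t'}\otimes\pi_{t'}$ is a variance, hence non-negative. The integral of its positive part is at most $q(t',t)\leq\epsilon$, by Lemma~\ref{L.neg}(a). So the integral of $|K|$ is at most $2\epsilon$, and $\sum\rho|K|\leq4\epsilon$. Finally, the bound on $\rho$ gives $0\leq q(s,t)-q(s,t')\leq2\epsilon$. Thus $E_\eta[W_s(1-W_s)]$ is within $7\epsilon$ of $(1-q(s,t))z(1-z)$. Since $E_\eta W_s=z$, the claim follows.
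\end{proof}

\begin{proposition}{\bf [Fisher--Wright criterion]}
\label{P.FW}
Suppose that, for every $\epsilon>0$, all large times are $\epsilon$-good. Let $s^1,\dots,s^k\leq t$ tend to infinity with $t$. Then, for continuous $F$,
\[
EF(W_{s^1},\dots,W_{s^k})-EF(Y_{\Lambda(s^1,t)},\dots,Y_{\Lambda(s^k,t)})\to0.
\]
\end{proposition}

\begin{proof}
We may take $F$ to be a monomial. Fix $h\in(0,\frac12)$, put $s^*=\min_is^i$, and let $J$ be the integer part of $\min\{\Lambda(s^*,t),\log(1/h)\}/h$. Goodness implies $q(t,t)\to0$. Hence $W_t\to\theta$ in $L^2$, and for large $t$ there are times $t=s_0>s_1>\dots>s_J\geq s^*$ with $\Lambda(s_j,t)=jh$ for $j\geq1$.

Let $\mathcal F_j$ be the history of the system up to time $t-s_j$, and $\Delta_j=W_{s_{j+1}}-W_{s_j}$. We have $E[\Delta_j\mid\mathcal F_j]=0$. By the Markov property and Lemma~\ref{L.var} at the good time $s_j$,
\[
E[\Delta_j^2\mid\mathcal F_j]=q(s_{j+1},s_j)\,W_{s_j}(1-W_{s_j})+o(1),
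\]
uniformly in the configuration. Taking expectations and using \eqref{e.incr}, we find $q(s_{j+1},s_j)\to1-\e^{-h}$. Lemma~\ref{L.conc} then gives $E[|\Delta_j|^3\mid\mathcal F_j]\leq Ch^{3/2}$.

Let $(\mathsf T_h)$ be the semigroup of $Y$. For polynomials $\phi$ of degree at most $\deg F$ with $|\phi|\leq1$ on $[0,1]$, Taylor's formula yields, uniformly,
\[
E[\phi(W_{s_{j+1}})\mid\mathcal F_j]=\mathsf T_h\phi(W_{s_j})+O(h^{3/2})+o(1).
\]
The operator $\mathsf T_h$ increases neither the degree nor the supremum norm. By backward induction on $j$, the joint moments of $(W_{s_j})_{j\leq J}$ and $(Y_{jh})_{j\leq J}$ of total degree at most $\deg F$ differ by at most $CJh^{3/2}+o(1)\leq Ch^{1/2}\log(1/h)+o(1)$.

Each $q(s^i,t)$ is within $2h$ of $1-\e^{-jh}$ for some $j\leq J$. By \eqref{e.incr}, moving $s^i$ to this grid point costs $O(h^{1/2})+o(1)$ in both expectations. Let $t\to\infty$ and then $h\downarrow0$.
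\end{proof}

\section{Proofs: universality and bounded seed-banks}
\label{s.univ}

Section~\ref{ss.rw} collects random walk estimates. Section~\ref{ss.reg} proves Theorem~\ref{T.univ}(a), and Section~\ref{ss.mem} proves Theorem~\ref{T.univ}(b). Section~\ref{ss.bdd} treats bounded strengths.

\subsection{Random walk estimates}
\label{ss.rw}

Let $a_s(\cdot\,,\cdot)$ be the transition kernel of the continuous-time walk with rates $a(\cdot\,,\cdot)$, and put $p(s):=a_s(0,0)$. By the local central limit theorem \cite[Chapter 2]{LL}, $p(s)\sim1/(2\pi\sigma^2s)$ for $d=2$, and $p(s)\asymp s^{-1/2}$ for $d=1$. Fourier inversion gives
\begin{equation}
\label{e.four}
0\leq p(s)-a_s(0,j)\leq C|j|\,(1+s)^{-(d+1)/2}.
\end{equation}
Let $\varrho_r$ be the law of the difference of the colonies of two independent samples from $\nu_r$, and put $p_r(s):=\sum_z\varrho_r(z)a_s(z,0)$. Then
\begin{equation}
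\label{e.pr}
p_r(s)\leq Cr^{-d},\qquad0\leq p(s)-p_r(s)\leq Crs^{-(d+1)/2}.
\end{equation}
Let $S$ be the walk, with any initial law. Decomposing at the first visit to $0$, we get
\[
\begin{aligned}
P(0\in S[n',n])\int_0^np(s)\,\d s&\leq\int_{n'}^{2n}P(S(s)=0)\,\d s,\\
P(0\in S[0,n])\int_0^np(s)\,\d s&\geq\int_0^nP(S(s)=0)\,\d s.
\end{aligned}
\]
For $d=2$ and $r,n\to\infty$ it follows that
\begin{equation}
\label{e.hit}
\begin{aligned}
P_{\varrho_r}(0\in S[0,n])&=(1-\log r^2/\log n)_++o(1),\\
P_0(0\in S[r^2,n])&\leq(1-\log r^2/\log n)_++o(1).
\end{aligned}
\end{equation}
For $d=1$, the first probability tends to $1$ if $r/\sqrt n\to0$, and to $0$ if $r/\sqrt n\to\infty$.

We use two time changes. First, the colony of a lineage at time $s$ is $S(A(s))$, where $S$ is a walk with rates $a(\cdot\,,\cdot)$. Second, consider two lineages with activity times $A,A'$, either independent or not yet coalesced. Each active lineage jumps by $j\neq0$ at rate $a(0,j)$, wherever the other one is. Since the kernel is symmetric, there is a walk $S$ with rates $a(\cdot\,,\cdot)$ such that, up to and including the coalescence time,
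\begin{equation}
\label{e.diff}
\text{the difference of the two colonies at time $s$ equals }S(A(s)+A'(s)).
\end{equation}
We never use independence between $S$ and the time change.

\subsection{Regularity of environments}
\label{ss.reg}

\begin{proof}[Proof of Theorem~\ref{T.univ}(a)]
We have $T(n)\geq n$ and $E[T(n)\mid S]=n+\int_0^nw_{S(s)}\d s$. For subpolynomial strengths this gives $T(n)=n^{1+o(1)}$ in probability, so \eqref{e.reg} holds with $\vartheta(n)=n$.

Now let the environment be translation invariant. Fix $\delta\in(0,\frac12)$, let $n$ be a large power of $2$, and put $J=\lfloor n^\delta\rfloor$. Let $s_n$ be the smallest $s$ with $P(T(n)>s)\leq1/\log n$. It is a function of the environment, and $P(T(n)\geq s_n)\geq1/\log n$.

The walk $S$ is independent of the environment. Extend it to negative times by an independent copy. By symmetry it has stationary increments. Let $\xi_j$ be the value of $s_n$ in the environment seen from $S(jn)$. Then $(\xi_j)_{j\in\Z}$ is stationary under the joint law of environment and walk. Put
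\[
K^\pm:=\#\{1\leq j<J\colon\,\xi_{\pm j}\geq\xi_0\}.
\]
Among any $J$ numbers, at most $k$ have the property that fewer than $k$ of the others are at least as large. By stationarity, the event $K^++K^-<k$ therefore has probability at most $k/J$. Given the environment, $K^+$ and $K^-$ are i.i.d. Hence
\[
\E\big[P(K^+<\sqrt J\,)^2\big]\leq3/\sqrt J.
\]
This is summable over the powers of $2$, so $\P$-a.s.\ $P(K^+<\sqrt J\,)\to0$.

Whether $j$ is counted by $K^+$ is known at time $T(jn)$. If it is, then $T((j+1)n)-T(jn)\geq s_n$ with conditional probability at least $1/\log n$. Comparison with a binomial variable shows that $\P$-a.s.\ $P(T(Jn)\geq n^{\delta/4}s_n)\to1$.

For real $n$, let $n'$ be the power of $2$ in $[n,2n)$. We have shown that $\P$-a.s.
\[
P\big(T(n')\leq s_{n'},\ \ T(n^{1+2\delta})\geq n^{\delta/4}s_{n'}\big)\to1.
\]
Let $\vartheta(n)$ be the smallest median of $T(n)$ for integer $n$, and interpolate linearly. For large $n$ we get $\vartheta(n)\leq s_{n'}$ and $\vartheta(n^{1+3\delta})\geq n^{\delta/4}s_{n'}$. Thus, with probability tending to $1$,
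\[
T(n^{1+2\delta})\geq n^{\delta/4}\vartheta(n),\qquad T(n)\leq n^{-\delta/4}\vartheta(n^{1+3\delta}).
\]
This holds for all rational $\delta$ simultaneously, which proves \eqref{e.reg}.
\end{proof}

\subsection{Loss of memory}
\label{ss.mem}

Let $d=2$. Lineages from different colonies can be brought to the same colony, but they arrive there at different times. So we need smoothness of the semigroup in time, with a bound that does not involve the strengths. As in \cite{Dav}, we use analyticity. Let $P^n_s$ be the semigroup of the chain on $G$ that is killed when it leaves $G^n:=\{(i,\alpha)\in G\colon|i|\leq n\}$.

\begin{lemma}{\bf [Smoothness in time]}
\label{L.smooth}
There is a $C$, independent of the environment, such that $|s\,\partial_sP^n_sf(x)|\leq C\log n$ for all $n\geq3$, $s>0$, $x\in G^n$ and $f\colon G^n\to[0,1]$.
\end{lemma}

\begin{proof}
The killed generator $L$ is self-adjoint on $\ell^2(G^n,\mu)$. Put $k_z(x,y)=\e^{zL}(x,y)/\mu(y)$ for complex $z$. The function $s\mapsto k_s(x,x)$ is decreasing. Its integral is the effective resistance from $x$ to $G\setminus G^n$ for the conductances $c$, which is at most $Cn$. So $k_s(x,x)\leq Cn/s$. The spectral decomposition and Cauchy--Schwarz give $|k_z(x,y)|\leq Cn/\mathrm{Re}\,z$ for $\mathrm{Re}\,z>0$. By \eqref{e.cmu}, $\mu(y)|Lf(y)|\leq C$. Therefore
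\[
|\partial_z\e^{zL}f(x)|=\Big|\sum_{y\in G^n}k_z(x,y)\mu(y)Lf(y)\Big|\leq Cn^3/\mathrm{Re}\,z.
\]
Let $\Phi(\omega)$ be the value of $\e^{zL}f(x)$ at $z=\e^\omega$. We have $|\Phi|\leq1$ on the real line and $|\Phi'|\leq Cn^3$ on the strip $|\mathrm{Im}\,\omega|\leq1$. So $|\Phi|\leq Cn^3$ on this strip, and the three-lines theorem improves this to $|\Phi(\omega)|\leq(Cn^3)^{|\mathrm{Im}\,\omega|}$. Cauchy's estimate on circles of radius $1/\log n$ gives $|\Phi'|\leq C\log n$ on the real line.
\end{proof}

\begin{lemma}{\bf [Loss of memory]}
\label{L.mem}
Let the environment be regular and $\delta\in(0,\frac14)$. Put $s=\vartheta(n)$, and start a lineage $X$ from $\nu_r$, where $r=0$ or $r^2=n^{1-2\delta}$. As $n\to\infty$:
\begin{itemize}
\item[\rm(a)] $P\big(T(n^{1-\delta})\leq s/\log^2n,\ T(n^{1+\delta})\geq s\big)\to1$.
\item[\rm(b)] Let $\cM(\cdot)$ be the martingale of conditional expectations of $f(X_s)$ in the filtration of $X$. Then $E|\cM(T(n^{1-2\delta}))-\pi_s(f)|\to0$, uniformly in $f\colon\U\to[0,1]$.
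\end{itemize}
\end{lemma}

\begin{proof}
(a) For $r=0$ this is part of \eqref{e.reg}. Otherwise the law of the starting colony is at most $Ca_{r^2}(0,\cdot)$, by the local central limit theorem. It therefore suffices to consider a lineage from $\nu_0$, observed from time $T(r^2)$ onwards. This replaces $T(k)$ by $T(k+r^2)-T(r^2)$, and the claim follows from \eqref{e.reg} with $\delta/2$ in place of $\delta$.

(b) Let $f^\circ$ be the average of $f$ over each class. Put $\Phi(j)=P^n_sf^\circ(j,1)$ for $|j|\leq n$, and $\Phi(j)=0$ otherwise. Write $T=T(n^{1-\delta})$. The lineage is a.s.\ active at time $T$. On the event $T\leq s/\log^2n$ we have $\cM(T)=P_{s-T}f(X_T)$, and we make three replacements.
\begin{itemize}
\item Replacing $f$ by $f^\circ$ costs at most $\e^{-\lambda s/2}$, because a lineage is uniform within its class once it has changed class.
\item Replacing $P_{s-T}$ by $P^n_{s-T}$ costs $o(1)$ in $L^1$, because by (a) the lineage stays in $G^n$ up to time $s$ with probability tending to $1$.
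\item Replacing $s-T$ by $s$ costs at most $C/\log n$, by Lemma~\ref{L.smooth}.
\end{itemize}
Hence $E|\cM(T)-\Phi(S(n^{1-\delta}))|\to0$. Now condition on the past at time $T(n^{1-2\delta})$. By the local central limit theorem, the total variation distance between the conditional law of $S(n^{1-\delta})$ and $a_{n^{1-\delta}}(0,\cdot)$ tends to $0$ in probability. So $\cM(T(n^{1-2\delta}))$ is within $o(1)$ in $L^1$ of the number $\sum_ja_{n^{1-\delta}}(0,j)\Phi(j)$, which does not depend on $r$. Taking expectations with $r=0$ identifies this number as $\pi_s(f)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.univ}(b)]
\emph{Step 1: large times are good.} Every large $s$ is of the form $\vartheta(n)$, with $n\to\infty$ as $s\to\infty$. Fix $\delta\in(0,\frac14)$ and put $s'=\vartheta(n^{1-3\delta})$. By \eqref{e.reg}, a lineage from $\nu_0$ satisfies
\[
s'\leq T(n^{1-2\delta}),\qquad n^{1-4\delta}\leq A(s')\leq A(s)\leq n^{1+\delta}
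\]
with probability tending to $1$. The first inequality, Lemma~\ref{L.mem}(b) and optional stopping give $E|\cM(s')-\pi_s(f)|\to0$, uniformly in $f$. This is \eqref{e.good} for the pair $s'\leq s$.

To bound $q(s',s)$, run two lineages from $\nu_0$ independently up to time $s'$, and jointly afterwards. In order to coalesce they must share a colony at some time in $[s',s]$. By \eqref{e.diff} and \eqref{e.hit},
\[
q(s',s)\leq P_0\big(0\in S[n^{1-4\delta},2n^{1+\delta}]\big)+o(1)\leq5\delta+o(1).
\]
As $\delta$ is arbitrary, Proposition~\ref{P.FW} applies.

\emph{Step 2: block averages.} Let $r\to\infty$. Define $n$ by $r^2=n^{1-2\delta}$ and put $s=\vartheta(n)$. By Lemma~\ref{L.mem}(a), \eqref{e.diff} and \eqref{e.hit},
\[
q(\nu_r;s)\leq P_{\varrho_r}\big(0\in S[0,2n^{1+\delta}]\big)+o(1)\leq3\delta+o(1).
\]
By Lemma~\ref{L.mem}(b), $\nu_rP_s-\pi_s\to0$ in total variation. If $s\leq t$, then Lemma~\ref{L.conc}, applied from time $t-s$, gives
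\[
E\big(B_t(r)-W_{s\wedge t}\big)^2\leq3\delta+o(1).
\]
This also holds if $s>t$, because then $\Var B_t(r)\leq q(\nu_r;s)$ and $W_t\to\theta$. Comparing variances, we get $|q_t(r)-q(s\wedge t,t)|\leq C\sqrt\delta+o(1)$. Apply this to each $r_i$, use Proposition~\ref{P.FW} and \eqref{e.incr}, and let $\delta\downarrow0$.
\end{proof}

\subsection{Bounded seed-banks}
\label{ss.bdd}

\begin{proof}[Proof of Theorems~\ref{T.bdd} and \ref{T.one}(a)]
By \eqref{e.diff}, $q_t(r)\leq P_{\varrho_r}(0\in S[0,2t])$.

For the lower bound, we claim that two lineages in the same colony coalesce within one time unit with probability at least some $\epsilon>0$. Indeed, a dormant lineage wakes up at rate at least $\lambda/(2\sup_iw_i)$, and an active lineage leaves its class at a bounded rate. By \eqref{e.HN}, a colony $j$ with $N_j\leq C$ lies within bounded distance. Both lineages can follow a prescribed path to $j$, with each step taken at no less than half its free rate, and then coalesce at rate $2a(0,0)/N_j$.

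Fix $k$ and $K$. By recurrence there is an $L$ such that, with probability at least $1-1/k$, the walk $S$ is at $0$ at $k$ times that are more than $2$ apart and lie within time $L$ of its first visit to $0$. In real time these visits are more than one unit apart. Moreover, $P(A(t-1)<t/K+L)\leq C/K+o(1)$, because $E[T(n)]\leq Cn$. The strong Markov property at successive meetings gives
\[
q_t(r)\geq P_{\varrho_r}(0\in S[0,t/K])-1/k-(1-\epsilon)^k-C/K-o(1).
\]
Insert the hitting estimates of Section~\ref{ss.rw}, and let $k,K\to\infty$. The last claim of Theorem~\ref{T.bdd} follows from Theorem~\ref{T.univ}.
\end{proof}

\section{Proofs: seed-banks with independent strengths}
\label{s.var}

Assumption~\ref{A.iid} is now in force. Section~\ref{ss.varf} characterises the coalescence time by a variational problem. Section~\ref{ss.p2} solves this problem asymptotically for $d=2$, and Section~\ref{ss.p1} treats $d=1$.

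\subsection{A variational formula}
\label{ss.varf}

We abbreviate the active class $(i,1)$ to $i$, put $G_0:=\{(0,0),(0,1)\}$, and write $N_y=N_j$ if the class $y$ is at colony $j$. The classes of two distinct lineages form a Markov chain, which is killed at the coalescence time $\tau$. A swap between the two lineages themselves only permutes their labels, and can be ignored. What remains is the chain of \cite[Section 3.1]{HN02}. Define
\begin{equation}
\begin{aligned}
m(x,y)&:=\mu(x)\big(\mu(y)-\mathbf 1_{x=y}/N_y\big),\\
c_y(x,x')&:=c(x,x')\big(\mu(y)-\mathbf 1_{y\in\{x,x'\}}/N_y\big),\\
\kappa(i,j)&:=m(i,j)\,a(i,j)\,(1/N_i+1/N_j),
\end{aligned}
\end{equation}
with $\kappa=0$ unless both classes are active. Counting the available slots shows that, from $(x,y)$, the first lineage moves to $x'$ at rate $c_y(x,x')/m(x,y)$, the second moves in the same way, and killing occurs at rate $\kappa(x,y)/m(x,y)$. The functions $m$, $c_y$ and $\kappa$ are symmetric. Since $N_i,M_i\geq2$,
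\begin{equation}
\label{e.comp}
\tfrac12\mu(y)c\leq c_y\leq\mu(y)c,\qquad m(i,j)\geq\tfrac12,\qquad\kappa(i,j)\leq a(i,j),\qquad\kappa(0,0)>0.
\end{equation}

A \emph{field} is a real function $f(x,y)$ on $G\times G$ that is symmetric, depends measurably on the environment, and is unchanged when $x$, $y$ and the environment are shifted together. For a field put
\[
\cD(f):=\E\sum_{y\in G_0}\sum_{x,x'\in G}c_y(x,x')\big(f(x,y)-f(x',y)\big)^2,\qquad
\|f\|_m^2:=\E\sum_{y\in G_0}\sum_{x\in G}m(x,y)f(x,y)^2,
\]
and define $\|f\|_\kappa$ like $\|f\|_m$. Note that $\|1\|_\kappa<\infty$. For $t>0$ let
\[
Q(f):=\cD(f)+\|f\|_\kappa^2+t^{-1}\|f\|_m^2,\qquad
\cE(f):=\cD(f)+\|1-f\|_\kappa^2+t^{-1}\|f\|_m^2.
\]
The fields with $Q(f)<\infty$ form a Hilbert space $\mathcal H$. It contains all \emph{local} fields. By this we mean bounded fields that vanish unless $|i-j|,w_i,w_j\leq L$ for some constant $L$, where $i,j$ are the colonies of $x,y$. We repeatedly use \emph{mass transport}: $\E\sum_jF(0,j)=\E\sum_jF(j,0)$ for shift-covariant $F$ that is non-negative or integrable.

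\begin{lemma}{\bf [Variational formula]}
\label{L.varf}
The field $v(x,y):=E_{x,y}[\e^{-\tau/t}]$ lies in $\mathcal H$. For all $f\in\mathcal H$,
\begin{equation}
\label{e.EL}
Q(v,f)=\langle1,f\rangle_\kappa,\qquad\cE(f)=\cE(v)+Q(f-v),\qquad\cE(v)=\langle1,1-v\rangle_\kappa.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE(f)=Q(f)-2\langle1,f\rangle_\kappa+\|1\|_\kappa^2$. So $\cE$ has a unique minimiser $g\in\mathcal H$, and \eqref{e.EL} holds with $g$ in place of $v$. Truncation to $[0,1]$ does not increase $\cE$, hence $0\leq g\leq1$. Put $\partial g(x,y)=\sum_{x'}c_y(x,x')(g(x,y)-g(x',y))$. For local $f$, summation by parts and mass transport turn the first identity into
\[
\E\sum_{y\in G_0}\sum_xf(x,y)\Big[\partial g(x,y)+\partial g(y,x)+\big(t^{-1}mg-\kappa(1-g)\big)(x,y)\Big]=0.
\]
Take $f$ equal to the sign of the bracket on $\{|i-j|,w_i,w_j\leq L\}$. We see that the bracket vanishes a.s. This is the resolvent equation for $E_{x,y}[\e^{-\tau/t}]$. Its bounded solution is unique, because the chain does not explode. So $g=v$.
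\end{proof}

\subsection{Two dimensions}
\label{ss.p2}

For functions on $\Z^2$ let $\dd(F,F'):=\frac12\sum_{i,j}a(i,j)(F(i)-F(j))(F'(i)-F'(j))$ and $\dd(F):=\dd(F,F)$. Writing $a_s=a_s(0,\cdot)$, we have $\dd(a_s,a_{s'})=-p'(s+s')\geq0$, and so
\begin{equation}
\label{e.das}
\int_s^\infty\dd(a_s,a_{s'})\,\d s'=p(2s).
\end{equation}
We also use that $\P(w_0>b)\leq\ell(b)/b$, and that $H$ is a concave function of $\log t$ with $H(1)=0$. In particular, $H(s)\sim H(s')$ whenever $\log s\sim\log s'\to\infty$.

\begin{lemma}{\bf [Test function]}
\label{L.up}
Let $H(\infty)=\infty$. For large $t$ there is a field $g$ with values in $[0,1]$, deterministic on active pairs, such that as $r,t\to\infty$,
\begin{equation}
\cE(g)\leq\frac{4\pi\sigma^2+o(1)}{H(t)},\qquad\sum_z\varrho_r(z)g(z,0)=1-\frac{H(r^2\wedge t)}{H(t)}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $b(s)=(s+\e)\log^2(s+\e)$ and $\ell_s=\ell(b(s))$. Choose $n$ with $b(n)\ell_n^2=t/H(t)^2$. Then
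\[
0\leq H(t)-H(b(n))\leq\ell_n^{-1}\log\big(\ell_n^2H(t)^2\big)=O(\log H(t)).
\]
Since $b'(s)/b(s)\sim1/s$, a change of variable gives
\begin{equation}
\label{e.h}
\int_0^{s}\frac{p(s')}{\ell_{s'}}\,\d s'\sim\frac{H(b(s))}{2\pi\sigma^2}\sim\frac{H(s)}{2\pi\sigma^2}\quad(s\to\infty),\qquad
h:=\int_0^n\frac{p(s)}{\ell_s}\,\d s\sim\frac{H(t)}{2\pi\sigma^2}.
\end{equation}
Let $\chi_s(x)=0$ if $x=(i,0)$ with $w_i>b(s)$, and $\chi_s(x)=1$ otherwise. Then $\chi_s$ increases with $s$, and $\E\sum_{y\in G_0}\mu(y)\chi_s(y)\leq\ell_s$. For $x,y$ at colonies $i,j$ define
\[
g(x,y):=\frac1h\int_0^na_s(i,j)\,\chi_s(x)\chi_s(y)\,\frac{\d s}{\ell_s}.
\]
Then $0\leq g\leq1$ and $g(i,i)=1$. By \eqref{e.pr}, $\sum_z\varrho_r(z)g(z,0)=h^{-1}\int_{r^2\wedge n}^np(s)\ell_s^{-1}\d s+O(1/h)$. Together with \eqref{e.h}, this proves the second claim. It remains to bound the four parts of $\cE(g)$.

\emph{Migration edges.} By \eqref{e.comp} and \eqref{e.das}, their contribution to $\cD(g)$ is at most
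\[
\frac4{h^2}\iint_{s<s'<n}\dd(a_s,a_{s'})\,\frac{\ell_s}{\ell_s\ell_{s'}}\,\d s\,\d s'
\leq\frac4{h^2}\int_0^n\frac{p(2s)}{\ell_s}\,\d s\sim\frac2h.
\]

\emph{Exchange edges.} For $s<s'$ we have
\[
\E\Big[\mathbf 1_{w_i>b(s')}\sum_{y\in G_0}\mu(y)\chi_s(y)\Big]\leq\P(w_0>b(s'))\,\ell_s\leq\frac{\ell_s\ell_{s'}}{b(s')}.
\]
For $i\neq0$ this follows from independence, and for $i=0$ the dormant class contributes nothing. So the contribution to $\cD(g)$ is at most
\[
\frac{4\lambda}{h^2}\iint_{s<s'}\frac{p(s+s')}{b(s')}\,\d s\,\d s'\leq\frac C{h^2}\int_0^\infty\frac{\d s'}{b(s')}\leq\frac C{h^2}.
\]

\emph{Killing.} By \eqref{e.four}, $1-g(j,0)\leq C|j|/h$. Hence $\|1-g\|_\kappa^2\leq C/h^2$.

\emph{Mass.} We have $g(x,y)\leq g(i,j)\chi_n(x)\chi_n(y)$ and $\sum_ig(i,0)\leq n/h$. Treating $i\neq0$ and $i=0$ separately, we get $\|g\|_m^2\leq\ell_n^2n/h+(1+b(n))\ell_n\leq3t/H(t)^2$.

Altogether, $\cE(g)\leq(2+o(1))/h$.
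\end{proof}

For the matching lower bound we average the second lineage over its active and dormant class, with a truncation that depends on the scale. Put
\[
\bar f(s):=\sum_za_s(0,z)\,\E f(z,0),\qquad b_l:=\frac{2^l}{l^5},\qquad
J_{k,K}:=\sum_{l=k}^{K-1}\frac1{\ell(b_l)}\int_{2^l}^{2^{l+1}}p(2s)\,\d s.
\]
The function $\ell$ is monotone and $b_{l+1}/b_l\to2$. Therefore
\begin{equation}
\label{e.J}
J_{1,K}\leq(1+o(1))\,\frac{H(2^K)}{4\pi\sigma^2}+O(1),\qquad K\to\infty.
\end{equation}

\begin{lemma}{\bf [Resistance between scales]}
\label{L.low}
For every field $f$ with values in $[0,1]$ and all integers $1\leq k\leq K$,
\begin{equation}
|\bar f(2^k)-\bar f(2^K)|\leq\big(J_{k,K}\,\cD(f)\big)^{1/2}+\frac Ck\big(1+\cD(f)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho_l(i,1)=1/\ell(b_l)$ and $\rho_l(i,0)=(w_i\wedge b_l)/\ell(b_l)$. Then $\rho_l\leq\mu/\ell(b_l)$ and $\E\sum_{y\in G_0}\rho_l(y)=1$. Define
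\[
\Phi_l(s):=\E\sum_{y\in G_0}\rho_l(y)\sum_za_s(0,z)f(z,y).
\]

\emph{Step 1: changing the weights.} We show that
\begin{equation}
\label{e.switch}
|\Phi_l(s)-\bar f(s)|\leq Cl^{-2}\big(1+\cD(f)^{1/2}\big),\qquad s\in[2^l,2^{l+1}].
\end{equation}
Note that $\E[\rho_l(0,0)^2]\leq b_l$ and $\sum_za_s(0,z)^2=p(2s)$. By Cauchy--Schwarz, mass transport and \eqref{e.comp}, replacing $f(z,y)$ by $f(z,0)$ in $\Phi_l(s)$ costs at most $C(b_l\,p(2s)\cD(f))^{1/2}$. The remaining difference is $\E[\xi_0U_0]$, where
\[
\xi_i=\rho_l(i,0)+\rho_l(i,1)-1,\qquad U_i=\sum_za_s(0,z)f(i+z,i).
\]
The $\xi_i$ are i.i.d.\ and centred, with variance at most $b_l$. Moving the two arguments of $f$ one at a time, we get $\sum_ja(0,j)\E(U_j-U_0)^2\leq Cp(2s)\cD(f)$.

Let $\Gamma=\int_0^sa_{s'}\d s'$ and let $\Delta$ be the generator of the walk. Then $\xi=a_s*\xi-\Delta(\Gamma*\xi)$. Moreover, $\dd(\Gamma)\leq\int_0^sp(s')\d s'\leq Cl$. We bound the first term by its $L^2$ norm. In the second term we sum by parts, using stationarity. This gives
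\[
|\E[\xi_0U_0]|\leq\big(b_l\,p(2s)\big)^{1/2}+C\big(b_l\,\dd(\Gamma)\big)^{1/2}\big(p(2s)\cD(f)\big)^{1/2}.
\]
Since $l\,b_l\,p(2s)\leq Cl^{-4}$, we obtain \eqref{e.switch}.

\emph{Step 2: changing the scale.} Put $\psi_y=\sum_{l=k}^{K-1}\rho_l(y)\int_{2^l}^{2^{l+1}}a_s\,\d s$. Then
\begin{equation}
\label{e.flow}
\sum_{l=k}^{K-1}\big[\Phi_l(2^l)-\Phi_l(2^{l+1})\big]=\E\sum_{y\in G_0}\dd\big(\psi_y,f(\cdot,y)\big).
\end{equation}
We have $\E\sum_{y\in G_0}\rho_l(y)\rho_{l'}(y)/\mu(y)\leq1/\ell(b_l)$ for all $l,l'$. So \eqref{e.das} gives $\E\sum_{y\in G_0}\dd(\psi_y)/\mu(y)\leq2J_{k,K}$. By Cauchy--Schwarz, the square of \eqref{e.flow} is at most
\[
\frac{\cD(f)}4\,\E\sum_{y\in G_0}\ \sum_{i\neq j\colon a(i,j)>0}\frac{a(i,j)^2}{c_y(i,j)}\big(\psi_y(i)-\psi_y(j)\big)^2
\leq\cD(f)\big(J_{k,K}+C2^{-k}\big).
\]
Here we used that $c_y(i,j)=\mu(y)a(i,j)$ unless $y$ is active and $0\in\{i,j\}$. On these exceptional edges we lose at most a factor $2$, and $|\psi_y(0)-\psi_y(j)|\leq C|j|2^{-k/2}$ by \eqref{e.four}. Summing \eqref{e.switch} over $l\geq k$ completes the proof.
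\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.iid}]
By Cauchy--Schwarz, every field satisfies
\begin{equation}
\label{e.far}
\bar f(s)^2\leq2p(2s)\|f\|_m^2\leq\frac{Ct}s\min\{Q(f),\cE(f)\}.
\end{equation}

Suppose that $H(\infty)<\infty$. Then $J_{1,\infty}<\infty$, and $\cE(v)\leq\cE(0)\leq C$. Lemma~\ref{L.low} with $K\to\infty$ shows that $\bar v(2^k)\to0$ as $k\to\infty$, uniformly in $t$. In an environment where the system clusters, $v\uparrow1$ as $t\to\infty$. So such environments have probability $0$.

Now let $H(\infty)=\infty$. Lemmas~\ref{L.varf} and \ref{L.up} give $\cE(v)\leq\cE(g)\to0$. Since $\kappa(0,0)>0$, it follows that $v(0,0)\to1$ in $\P$-probability. Since $\cD(v)\to0$, the same holds for every $v(x,y)$. As $v$ increases with $t$, the system clusters a.s.

Take $K=\lceil\log_2t\rceil$. Then $\bar v(2^K)\to0$ by \eqref{e.far}, while $\bar v(2^k)\to1$ for fixed $k$. Lemma~\ref{L.low}, with $t\to\infty$ followed by $k\to\infty$, yields $\liminf_{t\to\infty}J_{1,K}\,\cE(v)\geq1$. By \eqref{e.J} this matches Lemma~\ref{L.up}. Using \eqref{e.EL}, we conclude that
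\begin{equation}
\label{e.sharp}
\cE(v)\sim\frac{4\pi\sigma^2}{H(t)},\qquad Q(g-v)=\cE(g)-\cE(v)=o\Big(\frac1{H(t)}\Big).
\end{equation}

Next apply Lemma~\ref{L.low} and \eqref{e.far} to $f=|g-v|$, which has $Q(f)\leq Q(g-v)$. We get $\bar f(2^l)\to0$ as $l,t\to\infty$. By the local central limit theorem, $\varrho_r\leq Ca_{2^l}$ when $r^2\leq2^l<2r^2$. So Lemma~\ref{L.up} shows that the average of $v(i,j)$ over $|i|,|j|\leq r$ differs from $1-H(r^2\wedge t)/H(t)$ by $o(1)$ in $L^1(\P)$. For every $L\geq1$,
\[
E[\e^{-L\tau/t}]-\e^{-L}\leq P(\tau\leq t)\leq\e^{1/L}E[\e^{-\tau/(Lt)}].
\]
The function $H$ is slowly varying, and two samples from $\nu_r$ coincide with probability $o(1)$. Letting $L\to\infty$ after $r,t\to\infty$ proves the first part of \eqref{e.clock}.

Finally, duality and mass transport give $D(s)=\theta(1-\theta)\,\E\sum_j\kappa(j,0)P_{j,0}(\tau>s)$. This is non-increasing in $s$, and by \eqref{e.EL},
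\[
\int_0^\infty t^{-1}\e^{-s/t}D(s)\,\d s=\theta(1-\theta)\,\cE(v).
\]
The second part of \eqref{e.clock} follows from \eqref{e.sharp}, Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}.
\end{proof}

\subsection{One dimension}
\label{ss.p1}

We work under the hypotheses of Theorem~\ref{T.one}(b) or (c), and put $\alpha=\frac12$ in case (c). The function $V$ is regularly varying with index $1/\alpha$. Let $\gamma_l:=4^l/V(2^l)$. In case (b) we have $\sum_{l\leq k}\gamma_l\leq C\gamma_k$, and in case (c) we have $\gamma_l\asymp1$. With $Z_n:=\sum_{i=1}^n(1+w_i)$,
\begin{equation}
\label{e.Z}
\E[1/Z_n]=\int_0^\infty\E[\e^{-sZ_n}]\,\d s\leq\int_0^\infty\e^{-ns\ell(1/s)/2}\,\d s\leq\frac C{V(n)}.
\end{equation}
For the last step substitute $s=x/V(n)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $ns\ell(1/s)=x\ell(V(n)/x)/\ell(V(n))\geq x^{1/4}/C$ for $x\geq1$.

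\begin{lemma}{\bf [Range of a lineage]}
\label{L.range}
If $r/R(t)\to\infty$, then $\E q_t(r)\to0$.
\end{lemma}

\begin{proof}
A dormant period at $i$ lasts $w_i$ times an exponential variable of rate $\lambda$. Hence $T(n)=n+\sum_iw_i\Gamma_i$, where $(S,\Gamma)$ is independent of the environment. Given $S$, the variable $\Gamma_i$ is compound Poisson, with mean equal to the local time of $S$ at $i$ up to time $n$. Therefore $n^{-1}\sum_i\Gamma_i\to1$ and $E\sum_i\Gamma_i^2\leq Cn^{3/2}$, and the expected number of $i$ with $\Gamma_i>0$ is at most $C\sqrt n$.

Fix $\epsilon>0$. By Markov's inequality and Cauchy--Schwarz, for small $\delta$ and large $n$ at least $\delta\sqrt n$ colonies have $\Gamma_i\geq\delta\sqrt n$, with probability at least $1-\epsilon$. On this event $T(n)$ is at least $\delta\sqrt n$ times a copy of $Z_{\lfloor\delta\sqrt n\rfloor}$. By \eqref{e.Z}, $T(n)\geq\delta^2\sqrt n\,V(\lfloor\delta\sqrt n\rfloor)$ with averaged probability at least $1-\epsilon-C\delta$. For $\sqrt n=2\delta^{-2}R(t)$ this lower bound exceeds $t$.

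So $A(t)/R(t)^2$ is tight, and hence so is the displacement of a lineage at time $t$ divided by $R(t)$. Two samples from $\nu_r$ are at a distance of order $r$, and the claim follows by translation invariance.
\end{proof}

For a field $f$ put $\hat f(r):=\sum_z\varrho_r(z)\,\E f(z,0)$.

\begin{lemma}{\bf [Resistance between scales on the line]}
\label{L.line}
Let $0\leq r\leq r'$, $k=\lfloor\log_2(r+1)\rfloor$ and $K=\lfloor\log_2(r'+1)\rfloor$. Every bounded field satisfies
\begin{equation}
|\hat f(r)-\hat f(r')|^2\leq C\,\cD(f)\sum_{l=k}^K\gamma_l.
\end{equation}
\end{lemma}

\begin{proof}
Put $\nabla f(i,y)=|f(i+1,y)-f(i,y)|+|f((i,0),y)-f(i,y)|$. By irreducibility and \eqref{e.comp},
\begin{equation}
\label{e.grad}
\E\sum_{y\in G_0}\mu(y)\sum_i\nabla f(i,y)^2\leq C\cD(f).
\end{equation}
Let $\rho^i_0$ be the point mass at $(i,1)$. For $l\geq1$, let $\rho^i_l$ be the normalised restriction of $\mu$ to the colonies within distance $2^l$ of $i$. Define
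\[
F_l(z):=\sum_{x,y}\rho^z_l(x)\rho^0_l(y)f(x,y),\qquad
\Theta_l:=\E\sum_{y\in G}\rho^0_l(y)\sum_{|i|\leq8\cdot2^{l\vee k}}\nabla f(i,y).
\]
Changing one weight at a time, we see that
\[
|F_{l+1}(z)-F_l(z)|\leq\sum_y\rho^0_l(y)\sum_{|i-z|\leq2^{l+1}}\nabla f(i,y)+\sum_x\rho^z_{l+1}(x)\sum_{|i|\leq2^{l+1}}\nabla f(i,x).
\]
The law $\varrho_r$ is supported on $|z|\leq4\cdot2^k$ and is bounded by $C2^{-k}$. For such $z$ we also have $\E|F_K(z)-F_K(0)|\leq\Theta_K$. Averaging over $z$, and shifting by $z$ in the second sum, we obtain
\begin{equation}
\label{e.chain}
|\hat f(r)-\E F_K(0)|\leq C\sum_{l<k}2^{l-k}\Theta_l+C\sum_{l=k}^K\Theta_l.
\end{equation}
Let $\tilde\rho_l=\sum_j\rho^j_l$. By mass transport, Cauchy--Schwarz and \eqref{e.Z},
\[
\begin{aligned}
&\Theta_l\leq\E\sum_{y\in G_0}\tilde\rho_l(y)\sum_{|i|\leq9\cdot2^{l\vee k}}\nabla f(i,y),\\
&\E\sum_{y\in G_0}\frac{\tilde\rho_l(y)^2}{\mu(y)}\leq C2^l\,\E\sum_{y\in G}\frac{\rho^0_l(y)^2}{\mu(y)}\leq C2^{-l}\gamma_l.
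\end{aligned}
\]
For $l<k$, \eqref{e.grad} now gives $\Theta_l^2\leq C2^{k-l}\gamma_l\cD(f)$. Since $\gamma_l\leq C\gamma_k$, the first sum in \eqref{e.chain} is at most $C(\gamma_k\cD(f))^{1/2}$. For the second sum we add the terms before applying Cauchy--Schwarz, and get
\[
\Big(\sum_{l=k}^K\Theta_l\Big)^2\leq C\cD(f)\sum_{l,l'=k}^K2^{l\wedge l'}\,2^{-(l+l')/2}\sqrt{\gamma_l\gamma_{l'}}\leq C\cD(f)\sum_{l=k}^K\gamma_l.
\]
The same argument with $k=K$ bounds $|\hat f(r')-\E F_K(0)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.one}(b) and (c)]
We use a cut-off that avoids strong seed-banks. For $R,b\geq1$, and $x,y$ at colonies $i,j$, let
\[
\chi(i):=1\wedge\frac{\mathrm{dist}(i,\{j\colon w_j>b\})}R,\qquad
\varphi(x,y):=\Big(1-\frac{|i-j|}R\Big)_+\chi(i)\chi(j).
\]
The field $\varphi$ is local and depends only on the colonies. It is $(2/R)$-Lipschitz in $i$, and vanishes if $w_j>b$. Hence
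\begin{equation}
\label{e.cut}
\cD(\varphi)\leq\frac{C\ell(b)}R,\qquad\|\varphi\|_m^2\leq C\big(R\ell(b)^2+b\ell(b)\big),\qquad\P(\chi(0)<1)\leq\frac{3R\ell(b)}b.
\end{equation}

(b) By Lemma~\ref{L.range} we need only treat $r/R(t)\to0$. Take $R=R(t)$ and $b=LV(R)$, with $L\geq1$ fixed. Put $f=(1-v)\varphi$. Test the first identity in \eqref{e.EL} with $(1-v)\varphi^2$, and use on each edge the identity
\[
(a_1b_1-a_2b_2)^2=(a_1-a_2)(a_1b_1^2-a_2b_2^2)+a_1a_2(b_1-b_2)^2.
\]
Since $0\leq v\leq1$ and $\ell(b)\leq LV(R)/R$, this gives
\[
\cD(f)+\|f\|_\kappa^2\leq\cD(\varphi)+t^{-1}\|\varphi\|_m^2\leq CL^2\,V(R)/R^2.
\]
The function $R^2/V(R)$ is regularly varying with index $2-1/\alpha>0$. So $\|f\|_\kappa\to0$, which implies $\hat f(0)\to0$. By Lemma~\ref{L.line},
\[
|\hat f(r)-\hat f(0)|^2\leq CL^2\,\frac{r^2/V(r)}{R^2/V(R)}\to0.
\]
By \eqref{e.cut}, $1-\hat v(r)\leq\hat f(r)+1-\hat\varphi(r)\leq6L^{-\alpha}+o(1)$. Let $L\to\infty$, and use $P(\tau>t)\leq(1-v)/(1-\e^{-1})$.

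(c) Here $\ell(b)\asymp\sqrt b$. Let $\varphi_l,\chi_l$ be the cut-offs with $R=2^l$ and $b=L4^l$. Fix $L$ so large that $e_l:=\E[\chi_l(0)^2]\geq\frac12$ for all $l\geq1$. With $K=\lceil\log_8t\rceil$ put
\[
g:=\frac1K\sum_{l=1}^K\frac{\varphi_l}{e_l}.
\]
For $l\leq l'$, the argument for \eqref{e.cut} gives $|\cD(\varphi_l,\varphi_{l'})|\leq C\ell(L4^l)2^{-l'}\leq C2^{l-l'}$. Hence $\cD(g)\leq C/K$. Also $\|\varphi_l\|_m^2\leq C8^l$, so $t^{-1}\|g\|_m^2\leq C/K^2$.

The variable $\chi_l(0)$ is determined by $(w_i)_{|i|\leq2^l}$. Ignoring these colonies changes $\chi_{l'}(0)$ with probability at most $C2^l\,\P(w_0>L4^{l'})\leq C2^{l-l'}$. So $|\Cov(\chi_l(0)^2,\chi_{l'}(0)^2)|\leq C2^{l-l'}$. Thus $g(0,0)$ has mean $1$ and variance at most $C/K$, and $\|1-g\|_\kappa^2\leq C/K+C\cD(g)$. Altogether,
\[
\cE(v)\leq\cE(g)\leq C/\log t.
\]
In particular, $\hat v(0)\to1$. Lemma~\ref{L.range}, applied at fixed multiples of $t$, gives $\hat v(t^{1/3}\log t)\to0$. Since $\gamma_l\asymp1$, Lemma~\ref{L.line} now yields
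\[
1-C\sqrt x-o(1)\leq\hat v(t^{x/3})\leq C\sqrt{1-x}+o(1).
\]
The claim follows from $P(\tau>t)\leq(1-v)/(1-\e^{-1})$ and $P(\tau\leq t)\leq\e v$.
\end{proof}

\section{Discussion}
\label{s.disc}

In the plane, translation-invariant seed-banks can slow down cluster growth drastically, or prevent it, but the limiting diffusion is always Fisher--Wright. The reason is that a lineage forgets its past within a small fraction of the logarithmic spatial scales, while two lineages are unlikely to meet within such a fraction. There is also a genealogical reading. The $k$-th moment of $B_t(r)$ is the generating function, evaluated at $\theta$, of the number of ancestors of $k$ samples from $\nu_r$. By Theorem~\ref{T.univ}, this number behaves like the number of blocks in Kingman's coalescent at time $\Lambda_t(r)$.

Several questions remain open. As in \cite{CG}, we describe clusters through block averages, and we do not treat the largest ball that contains no individual of the minority type. We expect that regularity cannot be dropped from Theorem~\ref{T.univ}(b), because a sparse sequence of very strong seed-banks can hold a lineage with a probability bounded away from $0$ and $1$. On the line we obtain the order of the cluster size, but no scaling limit. Theorem~\ref{T.one}(c) suggests that clustering is diffusive at $\alpha=\frac12$, but we have not proved this. Finally, the proofs use the symmetry of the kernel in an essential way, and kernels with infinite variance, which \cite{HN02} allows for $d=1$, are not covered.

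\begin{thebibliography}{99}

\bibitem{Arr79} R.~Arratia, \emph{Coalescing Brownian motions on the line}, PhD thesis, University of Wisconsin, Madison, 1979.

\bibitem{Arr81} R.~Arratia, Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$, Ann. Probab. 9 (1981).

\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BCKW} J.~Blath, A.~Gonz\'alez Casanova, N.~Kurt and M.~Wilke-Berenguer, A new coalescent for seed-bank models, Ann. Appl. Probab. 26 (2016).

\bibitem{CCC} Y.-T.~Chen, J.~Choi and J.T.~Cox, On the convergence of densities of finite voter models to the Wright--Fisher diffusion, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016).

\bibitem{CG} J.T.~Cox and D.~Griffeath, Diffusive clustering in the two dimensional voter model, Ann. Probab. 14 (1986) 347--370.

\bibitem{Dav} E.B.~Davies, Non-Gaussian aspects of heat kernel behaviour, J. London Math. Soc. 55 (1997).

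\bibitem{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{FG} K.~Fleischmann and A.~Greven, Diffusive clustering in an infinite system of hierarchically interacting diffusions, Probab. Theory Related Fields 98 (1994).

\bibitem{FIN} L.R.G.~Fontes, M.~Isopi and C.M.~Newman, Random walks with strongly inhomogeneous rates and singular diffusions: convergence, localization and aging in one dimension, Ann. Probab. 30 (2002).

\bibitem{For} R.~Forien, The stepping stone model in a random environment and the effect of local heterogeneities on isolation by distance patterns, arXiv:1807.02354.

\bibitem{GHK} A.~Greven, F.~den Hollander and A.~Klimovsky, The hierarchical Cannings process in random environment, arXiv:1703.03061.

\bibitem{GHO1} A.~Greven, F.~den Hollander and M.~Oomen, Spatial populations with seed-bank: well-posedness, duality and equilibrium, arXiv:2004.14137.

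\bibitem{GHO3} A.~Greven, F.~den Hollander and M.~Oomen, Spatial populations with seed-bank: renormalisation on the hierarchical group, arXiv:2110.02714.

\bibitem{HN01} F.~den Hollander and S.~Nandan, Spatially inhomogeneous populations with seed-banks: duality, existence and clustering, arXiv:2009.14060.

\bibitem{HN02} F.~den Hollander and S.~Nandan, Spatially inhomogeneous populations with seed-banks: II. Clustering regime, arXiv preprint, August 2021.

\bibitem{LL} G.F.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{Lig} T.M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{Nan} S.~Nandan, Spatial populations with seed-banks in random environment: III. Convergence towards mono-type equilibrium, arXiv:2205.12145.

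\bibitem{ZCD} I.~Z\"ahle, J.T.~Cox and R.~Durrett, The stepping stone model. II: Genealogies and the infinite sites model, Ann. Appl. Probab. 15 (2005) 671--699.

\end{thebibliography}

\end{document}
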